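\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\def\G{\Gamma}
\def\pa{\partial}
\def\R{\mathbb{R}}
\def\e{\varepsilon}
\def\un{\mathbf{1}}
\def\oS{\overline S}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title[The full DPCM for iron corrosion]{Well-posedness and traveling waves for the full Diffusion Poisson Coupled Model of iron corrosion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Diffusion Poisson Coupled Model for the corrosion of iron in its complete form, with three charge carriers, a self-consistent potential, Butler--Volmer kinetics and two moving interfaces. No free energy is known for this system. We obtain a priori estimates without one, and prove that a unique solution exists until the oxide layer dissolves or the density of oxygen vacancies at the metal blows up. Both events can occur. We then show, under one explicit inequality on the parameters, that a traveling wave exists for every applied potential above a threshold. Such waves were known only for particular parameter values, through a computer-assisted proof. Finally, we describe the dynamics of thin layers near the threshold. Depending on the sign of an explicit coefficient, either they converge exponentially to a traveling wave above the threshold and dissolve below it, or an unstable wave coexists with a second wave.
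\end{abstract}

\maketitle

\section{Introduction}

\subsection{General framework}

In a geological repository, the steel canisters which hold radioactive waste become covered by a thin layer of magnetite. This layer grows into the metal on one side and dissolves on the other. The Diffusion Poisson Coupled Model (DPCM) of Bataillon \emph{et al.}~\cite{Eacta} describes its evolution. In the simulations of~\cite{Eacta,JCP}, the layer settles into a traveling wave, whose speed is the long-term corrosion rate. Three questions follow. Is the model well posed? For which parameters does a traveling wave exist? Does it attract the other solutions?

So far, the first question has been answered for reduced models only. Chainais-Hillairet and Lacroix-Violet~\cite{CHLV} treat two species on a fixed interval, with a simpler law for the electrons and with restrictions on the parameters. Heibig, Petrov and Reichert~\cite{HPR} allow more species, again on a fixed domain and with simplified boundary laws. Canc\`es, Chainais-Hillairet, Merlet, Raimondi and Venel~\cite{CCMRV} modify the two-species model so that it dissipates a free energy, and prove global existence for all parameters. They single out the three-species problem on a moving domain as the main challenge left open. Moving interfaces are handled in~\cite{MVZ,CCD}, for one species and without electric field. The absence of a well-posedness theory and of a priori estimates for the full model is stressed in~\cite{CCD,Z}.

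Traveling waves were constructed by Chainais-Hillairet and Gallou\"et~\cite{CHG} for an electroneutral oxide. For the full model, Breden, Chainais-Hillairet and Zurek~\cite{BCHZ} gave a computer-assisted existence proof for particular parameter values. We know of no stability result for the full model. The present paper addresses the three questions for the unmodified system.

\subsection{The three-species DPCM on a moving domain}

We use dimensionless variables and prescribe the applied potential $V$. The oxide occupies $(X_0(t),X_1(t))$, with the solution on its left and the metal on its right. We denote by $u_1,u_2,u_3$ the densities of ferric cations, electrons and oxygen vacancies, with charges $(z_1,z_2,z_3)=(3,-1,2)$, and by $v$ the electric potential. In the oxide,
\begin{subequations}\label{DPCM}
\begin{gather}
\pa_tu_i+\pa_xJ_i=0,\qquad J_i=-d_i(\pa_xu_i+z_iu_i\pa_xv),\\
-\lambda^2\pa_{xx}v=u_0:=3u_1-u_2+2u_3-5,
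\end{gather}
where $-5$ is the charge of the host lattice. Let $\nu^0=-1$, $\nu^1=1$, $\psi^0=v(X_0)$ and $\psi^1=v(X_1)-V$. The boundary conditions are
\begin{gather}
(J_i-u_iX_\G')\nu^\G=r_i^\G(u_i,\psi^\G)\quad\text{at }x=X_\G,\quad \G\in\{0,1\},\\
(v-\alpha_0\pa_xv)(X_0)=\Delta\Psi_0,\qquad (v+\alpha_1\pa_xv)(X_1)=V-\Delta\Psi_1,\label{Robin}
\end{gather}
and the interfaces move according to
\be\label{motion}
X_1'=-K\,r_3^1(u_3(X_1),\psi^1),\qquad X_0'=v_d(\psi^0)+(1-\Pi)X_1'.
\ee
\end{subequations}
The outgoing fluxes are
\be\label{kin}
\begin{aligned}
r_i^\G(u,\psi)&=k_i^\G u\,e^{a_i^\G\psi}-m_i^\G(\overline u_i-u)\,e^{-b_i^\G\psi}\qquad(i=1,3),\\
r_2^0(u,\psi)&=\textstyle\sum_j\big(k_{2,j}^0\,u\,e^{-a_{2,j}\psi}-m_{2,j}^0\,e^{(1-a_{2,j})\psi}\big),\\
r_2^1(u,\psi)&=k_2^1u-m_2^1\log(1+e^\psi).
\end{aligned}
\ee
The parameters have the following meaning:
\begin{itemize}
\item $d_i$ are diffusion coefficients and $\lambda$ is the scaled Debye length;
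\item $\alpha_\G$ encode the capacitances of the interfaces, and $\Delta\Psi_\G$ are the voltages of zero charge;
\item $\overline u_1$ and $\overline u_3=4$ count the sites available to cations and vacancies;
\item at both interfaces, the constants $k$ are rates of exit from the oxide and the constants $m$ are rates of entry; the index $j$ runs over the one or two electronic reactions with the solution;
\item $v_d$ is the dissolution speed, $\Pi$ is the Pilling--Bedworth ratio, and $K$ is the length of metal consumed per injected vacancy.
\end{itemize}

\subsection{Main results and outline}

Section~\ref{sec.set} contains the assumptions and three theorems. Theorem~\ref{th.wp} gives existence and uniqueness as long as the layer is present and $u_3(X_1)$ does not blow up, with no smallness condition. It also shows that this blow-up does occur. Theorem~\ref{th.tw} provides a traveling wave for every $V$ above a threshold $V_c$. Theorem~\ref{th.stab} describes thin layers for $V$ near $V_c$.

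The a priori estimates are proved in Section~\ref{sec.apriori}. Four mechanisms replace the free energy. Ions cannot enter through an interface where their sites are full. The reactions discharge the interface capacitors. The metal interface advances only as fast as oxygen is supplied. Finally, the electrons repel each other. Section~\ref{sec.local} deals with local existence and blow-up, Section~\ref{sec.frozen} with stationary profiles, and Section~\ref{sec.thin} with thin layers. The theorems are deduced in Section~\ref{sec.conclu}.

Several of our tools are classical: Kato's inequality, interaction functionals in the spirit of~\cite{Glimm}, Slotboom variables, Leray--Schauder continuation~\cite{Rab}, and averaging under fast diffusion~\cite{CHS}. The blow-up mechanism is that of the cell polarization model of~\cite{CHMV}, and we detect it with an exponential moment as in~\cite{CCP}.

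\section{Mathematical setting and main results}\label{sec.set}

\subsection{Notation}

We write $a^\pm=\max(\pm a,0)$ and
\[
L=X_1-X_0,\quad w^\G=\nu^\G X_\G',\quad E=-\pa_xv,\quad \alpha=\alpha_0+\alpha_1,\quad W=V-\Delta\Psi_0-\Delta\Psi_1.
\]
Thus $L'=\Pi X_1'-v_d$. The laws~\eqref{kin} have the form $r_i^\G(u,\psi)=\beta_i^\G(\psi)u-\gamma_i^\G(\psi)$. The solution of the Poisson problem is
\be\label{Green}
\begin{gathered}
v(x)=\Delta\Psi_0+\frac{\alpha_0+x-X_0}{L+\alpha}\,W+\int_{X_0}^{X_1}\mathcal G(x,x')u_0(x')\,dx',\\
\mathcal G(x,x')=\frac{(\alpha_0+\min(x,x')-X_0)(\alpha_1+X_1-\max(x,x'))}{\lambda^2(L+\alpha)},
\end{gathered}
\ee
and it satisfies
\be\label{volt}
\psi^0=\Delta\Psi_0-\alpha_0E(X_0),\qquad \psi^1=-\Delta\Psi_1+\alpha_1E(X_1),\qquad \int_{X_0}^{X_1}E+\sum_\G\alpha_\G E(X_\G)=-W.
\ee
We measure the size of a state by
\[
S=1+L+\int_{X_0}^{X_1}(u_1+u_2+u_3)\,dx .
\]
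The letters $c,C$ denote positive constants which may change from line to line.

\subsection{Assumptions on the data}

\begin{enumerate}[(H$_1$)]
\item The numbers $\lambda,\alpha_\G,d_i,\overline u_1$ are positive, and $V,\Delta\Psi_\G\in\R$.
\item The rates and the exponents in~\eqref{kin} are positive, except that $m_1^0$ and $m_{2,j}^0$ may vanish. As usual in Butler--Volmer laws, $a_{2,j}<1$ and $a_i^0+b_i^0=z_i$ for $i=1,3$.
\item The function $v_d:\R\to(0,\infty)$ is smooth and nonincreasing.
\item $0<4K<1\le\Pi$.
\item $X_0(0)=0$, $X_1(0)=L^{\rm in}>0$, and the initial densities $u_i^{\rm in}$ are nonnegative and square integrable.
\end{enumerate}
By (H$_2$), we have $\beta_i^\G>0$, $\gamma_i^0\ge0$ and $\gamma_i^1>0$. Assumption (H$_4$) expresses that the oxide is bulkier than the metal. The monotonicity of $v_d$ is used only to define the threshold $V_c$.

\subsection{Notion of solution}

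We set $x=X_0+Ly$ and keep the name $u_i$ for the densities as functions of $y\in(0,1)$. The norm of $L^2(0,1)$ is denoted by $\|\cdot\|$. A \emph{solution} on $[0,T)$ consists of functions such that, for all $T'<T$,
\[
X_\G\in H^1(0,T'),\qquad L>0,\qquad 0\le u_i\in L^2(0,T';H^1(0,1))\cap H^1(0,T';H^1(0,1)^*).
\]
With $v$ given by~\eqref{Green}, they must satisfy the initial conditions, \eqref{motion}, and
\be\label{P}\tag{$P$}
\langle\pa_t(Lu_i),\varphi\rangle+\int_0^1\Big(\frac{d_i}L\pa_yu_i-q_iu_i\Big)\varphi'\,dy+\sum_\G r_i^\G\varphi(\G)=0
\ee
for a.e.\ $t$ and all $\varphi\in H^1(0,1)$, where $q_i=d_iz_iE-X_0'-yL'$.

\begin{teo}\label{th.wp}
Under {\rm(H$_1$)--(H$_5$)}, system~\eqref{DPCM} has a unique maximal solution, defined on an interval $[0,T_*)$.
\begin{enumerate}[\rm(i)]
\item If $L\ge L_->0$ on $[0,t]$, then, with $C$ depending only on $L_-$ and on the parameters,
\be\label{main.est}
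S(t)+\|E(t)\|_\infty+\int_0^t\big(|X_0'|+|X_1'|\big)\le C\,S(0)\,e^{Ct}.
\ee
\item If $T_*<\infty$, then $\liminf_{t\to T_*}L(t)=0$ or $\int_0^{T_*}u_3(t,X_1(t))^2\,dt=\infty$.
\item For every choice of the parameters, there are smooth initial data with $T_*<\infty$ and $\inf L>0$.
\item If $r_3^1(u,\psi)$ is replaced by $r_3^1(\min(u,4),\psi)$, there is again a unique maximal solution, and $T_*<\infty$ implies $\liminf_{t\to T_*}L(t)=0$.
\end{enumerate}
\end{teo}

The model has a physical meaning only while $u_3\le4$. In this range, (ii) says that complete dissolution is the only obstacle to global existence, and the change made in~(iv) has no effect.

\subsection{Traveling waves}

A \emph{traveling wave} is a solution for which $L$ and $u_i(y)$ do not depend on time. Both interfaces then move at the speed $\sigma=v_d(\psi^0)/\Pi$.

The threshold is defined by a layer of zero thickness. For such a layer,
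\be\label{star}
\begin{gathered}
E_*=-\frac W\alpha,\qquad \psi_*^0=\Delta\Psi_0-\alpha_0E_*,\qquad \psi_*^1=-\Delta\Psi_1+\alpha_1E_*,\\
u_i^*=\frac{\gamma_i^0+\gamma_i^1}{\beta_i^0+\beta_i^1},\qquad f_*=r_3^0(u_3^*,\psi^0_*)=-r_3^1(u_3^*,\psi^1_*),
\end{gathered}
\ee
where $\beta_i^\G,\gamma_i^\G$ are evaluated at $\psi_*^\G$. The balance between growth and dissolution is
\[
g_0(V)=K\Pi f_*-v_d(\psi^0_*).
\]
By Lemma~\ref{lem.g}, this explicit function is increasing and has a unique zero $V_c$.

\begin{teo}\label{th.tw}
Assume {\rm(H$_1$)--(H$_4$)} and
\be\label{N}
\frac{m_2^1}{k_2^1}\log\big(1+e^{-\Delta\Psi_1}\big)\le\frac2K-5.
\ee
Then for every $V>V_c$ there exists a traveling wave with smooth positive densities.
\end{teo}

The left-hand side of~\eqref{N} is the electron density in equilibrium with the metal at the voltage of zero charge. The right-hand side exceeds $3$, while the reference electron density of magnetite is $1$ in these units.

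For the last result, we evaluate~\eqref{star} at $V=V_c$ and set
\[
u_0^*=3u_1^*-u_2^*+2u_3^*-5,\qquad
s^\G=\frac{\pa_\psi r_3^\G(u_3^*,\psi_*^\G)}{\beta_3^\G},\qquad \delta^\G=\frac{\alpha_0\alpha_1u_0^*}{\alpha\lambda^2}-\frac{\nu^\G\alpha_\G E_*}{\alpha},
\]
\be\label{g1}
g_1=\frac{K\Pi\beta_3^0\beta_3^1}{\beta_3^0+\beta_3^1}\Big(s^0\delta^0-s^1\delta^1-2u_3^*E_*-\frac{f_*(1-Ku_3^*)}{d_3}\Big)-v_d'(\psi_*^0)\,\delta^0.
\ee

\begin{teo}\label{th.stab}
Assume {\rm(H$_1$)--(H$_5$)}, $4K\Pi\le1$ and $g_1\neq0$. For $V$ close to $V_c$ with $g_1(V-V_c)<0$, there is a traveling wave with profile $U_V$, speed $\sigma_V$ and thickness $L_V\sim-g_0(V)/g_1$.
\begin{enumerate}[\rm(i)]
\item Let $g_1<0$. For each $M>0$ there are $\e,\omega>0$ with the following property. Suppose that $|V-V_c|\le\e$, $L^{\rm in}\le\e$, $\|u^{\rm in}\|\le M$ and $\int_0^1u_3^{\rm in}dy\le4$. If $V>V_c$, then $T_*=\infty$ and, for some $x_\infty\in\R$,
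\[
\|u(t)-U_V\|+|L(t)-L_V|+|X_1(t)-\sigma_Vt-x_\infty|=O(e^{-\omega t}).
\]
If $V<V_c$, then $T_*<\infty$ and $L(t)\to0$ as $t\to T_*$.
\item Let $g_1>0$ and let $V<V_c$ be close to $V_c$. There are initial data arbitrarily close to $(U_V,L_V)$ for which $L\to0$ in finite time. If~\eqref{N} holds, there is also a second traveling wave.
\end{enumerate}
\end{teo}

\begin{oss}
The condition $4K\Pi\le1$ means that at least four vacancies are injected per unit of oxide produced. Both signs of $g_1$ occur. Indeed, $f_*(1-Ku_3^*)>0$ and the starred quantities do not depend on $d_3$. Hence $g_1<0$ exactly when $1/d_3$ exceeds an explicit number. On the other hand, adding $\alpha_\G e$ to each $\Delta\Psi_\G$ adds $e$ to $E_*$ and leaves $V_c,\psi_*^\G,u_i^*$ unchanged. So $g_1$ is affine in $e$, with a nonzero slope except for one value of $v_d'(\psi^0_*)$. We can thus make $g_1>0$ for all $m_2^1\le1$, and then obtain~\eqref{N} by taking $m_2^1$ small. In general, therefore, traveling waves are neither unique nor attracting.
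\end{oss}

\section{A priori estimates without a free energy}\label{sec.apriori}

In this section we consider an arbitrary solution and work in the variable $x$. Integrals without limits are taken over $(X_0,X_1)$.

\begin{lemma}\label{lem.Kato}
Fix a species and drop its index. Let $\phi(t,x)$ be a $C^2$ function of $x$ and of finitely many $H^1$ functions of $t$. Set $\mathcal A\phi=\pa_t\phi+dzE\pa_x\phi+d\pa_{xx}\phi$. Then
\be\label{mass}
\frac{d}{dt}\int\phi u=\int u\,\mathcal A\phi-\sum_\G\big[\phi\, r^\G+d\nu^\G u\,\pa_x\phi\big](X_\G).
\ee
If $\phi\ge0$ and $\pa_x\phi(X_\G)=0$ for both $\G$, then for $M>0$ the function $h=(u-M)^\pm$ satisfies, in the sense of distributions,
\be\label{Kato}
\frac{d}{dt}\int\phi h\le\int h\,\mathcal A\phi\mp Mdz\int_{\{h>0\}}\phi\,\pa_xE\mp\sum_\G\big[\phi\un_{h>0}\,(r^\G+Mw^\G-Mdz\nu^\G E)\big](X_\G).
\ee
\end{lemma}

\begin{proof}
Let $\eta$ be smooth with $\eta''$ compactly supported, and let $\pi(u)=u\eta'(u)-\eta(u)$. We test~\eqref{P} with $\phi\eta'(u)$. The chain rule, the relation $\pi'=u\eta''$ and an integration by parts give
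\begin{multline*}
\frac d{dt}\int\phi\eta(u)+d\int\phi\eta''(u)|\pa_xu|^2=\int\eta(u)\mathcal A\phi-dz\int\phi\pi(u)\pa_xE\\
-\sum_\G\big[\phi\eta'(u)r^\G+\phi\pi(u)(w^\G-dz\nu^\G E)+d\nu^\G\eta(u)\pa_x\phi\big](X_\G).
\end{multline*}
The choice $\eta(u)=u$ is~\eqref{mass}. For~\eqref{Kato}, take convex approximations of $(u-M)^\pm$ which vanish wherever this function does. Then $\eta'(u)\to\pm\un_{h>0}$ and $\pi(u)\to\pm M\un_{h>0}$, pointwise and boundedly.
\end{proof}

\begin{prop}\label{prop.apriori}
Every solution with $L\ge L_-$ on $[0,t]$ satisfies~\eqref{main.est}.
\end{prop}

\begin{proof}
Constants depend only on $L_-$ and on the parameters. Fix $I=[t_0,t_1]\subset[0,t]$ and set
\[
\tau=t_1-t_0,\qquad \oS=\max_IS,\qquad \mathcal V=\int_I(|w^0|+|w^1|)\,dt,\qquad A=S(t_0)+\oS\tau.
\]
We shall prove that
\be\label{goal}
\oS+\mathcal V\le CA.
\ee
For $\tau\le1/(2C)$ this gives $\oS+\mathcal V\le2CS(t_0)$, and~\eqref{main.est} follows by iteration and by~\eqref{field} below.

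Since $\lambda^2\pa_xE=u_0$, the relations~\eqref{volt} yield
\be\label{field}
\int|\pa_xE|+\|E\|_\infty+|\psi^0|+|\psi^1|\le CS.
\ee

\step{Step 1: the masses of cations and vacancies.}
For $i=1,3$, the flux $r_i^\G$ is positive when $u_i(X_\G)\ge\overline u_i$. We apply~\eqref{Kato} with $\phi=1$ and $h=(u_i-\overline u_i)^+$. Using~\eqref{field} and $L\le L(t_0)+\mathcal V$, we get
\be\label{ions}
\max_I\Big(L+\int(u_1+u_3)\Big)+\sum_{i=1,3}\sum_\G\int_Ir_i^\G\un_{u_i(X_\G)>\overline u_i}\,dt\le C(A+\mathcal V).
\ee

\step{Step 2: the variation of the potential drops.}
Let $B=\oS(1+\oS\tau+\mathcal V)$, so that $A+\mathcal V\le B$. We claim that
\be\label{varpsi}
\int_I|(\psi^1)'|\,dt\le CB.
\ee
Take $\zeta\in C_c^2(-L_-,L_-)$ with $\zeta(0)=0$ and $\zeta'(0)=1$. For $\phi=\zeta(\nu^\G(X_\G-x))$, the boundary terms in~\eqref{mass} reduce to $d_iu_i(X_\G)$. Hence
\be\label{traces}
\int_Iu_i(X_\G)\,dt\le CB\qquad\text{for all }i,\G.
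\ee
Next we differentiate~\eqref{Green} at $x=X_\G$, using~\eqref{mass} with the affine weight $\mathcal G(X_\G,\cdot)$. This weight and its slope are bounded, and its time derivative is at most $C(|w^0|+|w^1|)$ in modulus. The contributions of $W$ and of the host lattice are Lipschitz functions of $L$. With $j^\G=\sum_iz_ir_i^\G$ and $\mathcal G_{\G\G'}=\mathcal G(X_\G,X_{\G'})$, we obtain from~\eqref{field} and~\eqref{traces}
\be\label{psieq}
(\psi^\G)'=-\sum_{\G'}\mathcal G_{\G\G'}j^{\G'}+R^\G,\qquad \int_I|R^\G|\,dt\le CB.
\ee
The matrix is symmetric, bounded and diagonally dominant, since
\[
\mathcal G_{01}>0,\qquad \mathcal G_{\G\G}-\mathcal G_{01}=\frac{\alpha_\G L}{\lambda^2(L+\alpha)}\ge c.
\]
Moreover, \eqref{kin} shows that $j^\G$ has the sign of $\psi^\G$ up to controlled errors:
\[
(j^\G)^-\le C(1+u_2(X_\G))\ \text{ if }\psi^\G\ge0,\qquad (j^\G)^+\le C+3\sum_{i=1,3}r_i^\G\un_{u_i(X_\G)>\overline u_i}\ \text{ if }\psi^\G\le0.
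\]
By~\eqref{ions} and~\eqref{traces}, both right-hand sides have integral at most $CB$. Therefore
\[
\frac d{dt}(|\psi^0|+|\psi^1|)\le-c\,(|j^0|+|j^1|)+R,\qquad\int_I|R|\,dt\le CB.
\]
With~\eqref{field} this gives $\int_I|j^\G|\,dt\le CB$, and~\eqref{varpsi} follows from~\eqref{psieq}.

\step{Step 3: the advance of the metal interface.}
Fix a smooth nondecreasing function $\Phi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$. Let $\kappa=1/K-4>0$ and $\ell=\delta/\oS$, where $\delta\le1$ and $(1+4/\kappa)\delta<L_-$. Until $\delta$ is fixed, constants do not depend on it. For a speed $\sigma>0$ chosen below, define on $I$
\[
Y(t)=\min_{t_0\le s\le t}\big(X_1(s)+\sigma(t-s)\big),\qquad \mathcal M(t)=\int\Phi\Big(\frac{x-Y}\ell\Big)(4-u_3)^+.
\]
The function $Y-\sigma t$ is the running minimum of $X_1-\sigma t$. So $Y\in H^1(I)$, $Y(t_0)=X_1(t_0)$, $Y\le X_1$ and $Y'\le\sigma$, with $Y'=\sigma$ on $\{Y<X_1\}$. The quantity $\mathcal M$ measures the oxygen available near the metal.

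As long as $Y-\ell>X_0$, we may apply~\eqref{Kato} with $h=(u_3-4)^-\in[0,4]$. Since $r_3^1+4w^1=-\kappa w^1$ and $\oS\le1/\ell$, we find
\be\label{oxy}
\mathcal M'\le-\kappa\, w^1\un_{u_3(X_1)<4}+4(Y')^-+\frac{C_1}\ell,
\ee
with $C_1$ independent of $\sigma$. We choose $\sigma=C_1/(\kappa\ell)$.

We have $w^1\le0$ when $u_3(X_1)\ge4$. Hence~\eqref{oxy} shows that $\mathcal M+\kappa(X_1-Y)$ is nonincreasing on each component of $\{Y<X_1\}$. On $\{Y=X_1\}$ we have $\mathcal M\le4\ell$. Thus
\be\label{follow}
\mathcal M+\kappa(X_1-Y)\le4\ell.
\ee
This keeps $X_1-Y+\ell\le(1+4/\kappa)\delta<L_-$. By continuity, \eqref{oxy} and~\eqref{follow} hold on all of $I$.

\step{Step 4: the total variation of the interfaces.}
Since $L'=\Pi w^1-v_d$ and $L>0$, we have $X_1\ge X_1(t_0)-L(t_0)$ on $I$. The same bound holds for $Y$, so
\[
\int_I(Y')^-dt\le\sigma\tau+L(t_0).
\]
For the same reason, $\int_I(\Pi(w^1)^-+v_d)\le L(t_0)+\Pi\int_I(w^1)^+$. By~\eqref{motion},
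\[
\mathcal V\le CL(t_0)+C\int_I(w^1)^+dt.
\]
Let $\chi=\min(1,(\psi^1)^-)$. By~\eqref{kin}, $w^1\le C$ when $\chi<1$, and $w^1\ge-C$ when $\chi>0$ and $u_3(X_1)<4$. Consequently
\[
(w^1)^+\le\chi\, w^1\un_{u_3(X_1)<4}+C.
\]
We multiply~\eqref{oxy} by $\chi$ and integrate by parts in time. Using $0\le\mathcal M\le4\ell$ and~\eqref{varpsi}, we obtain
\[
\mathcal V\le C\Big(L(t_0)+\frac\tau\ell+\ell B\Big)=C\Big(L(t_0)+\frac{\oS\tau}\delta+\delta(1+\oS\tau+\mathcal V)\Big).
\]
We now fix $\delta$ small enough to absorb $\mathcal V$. Together with~\eqref{ions} and~\eqref{follow}, this proves that on $I$
\be\label{sofar}
\mathcal V+L+\int(u_1+u_3)\le CA,\qquad X_1(t)-X_1(s)\le C\big(1+\oS(t-s)\big)\quad(s\le t).
\ee

\step{Step 5: the mass of the electrons.}
To get~\eqref{goal}, it remains to show that on $I$
\be\label{electrons}
\int u_2\le\tfrac12\oS+CA.
\ee
While $\psi^0\le0$, we have $\frac d{dt}\int u_2\le\gamma_2^0+\gamma_2^1\le C\oS$. So it suffices to prove~\eqref{electrons} at a time $t_2\in I$ where $\psi^0\ge0$. Let $L_2=L(t_2)$. At this time, \eqref{Green} and~\eqref{sofar} give
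\be\label{moment}
\int(\alpha_1+X_1-x)\,u_2\le C(1+L_2)A.
\ee
This proves~\eqref{electrons} if $L_2\le L_+$, where $L_+$ is a large constant fixed below. For $L_2>L_+$, we must exclude an accumulation of electrons near the metal. Let $\rho=\eta L_2$ with $\eta\le1/2$, and require $\eta L_+\ge\max(1,d_2/k_2^1)$. The constants below depend neither on $\eta$ nor on $L_+$.

Choose $C_2$ with $d_2|E|\le C_2\oS$ on $I$, and set
\[
\phi(t,x)=\Phi\big(x-X_0(t_2)-\tfrac12L_2+C_2\oS(t_2-t)\big),
\]
so that $\pa_t\phi-d_2E\pa_x\phi\le0$. By~\eqref{motion}, $\Pi\ge1$ and~\eqref{sofar}, we have $X_0(t)\le X_0(t_2)+C(1+\oS(t_2-t))$ for $t\le t_2$. Hence there is a constant $c_1>0$ such that, for $L_+$ large, $\phi$ vanishes near $X_0(t)$ whenever
\[
t_3:=\max(t_0,\,t_2-c_1L_2/\oS)\le t\le t_2.
\]
On this interval let $\mu=\phi u_2$, extended by zero outside the oxide, and
\[
\Xi=e^{-|\cdot|/\rho}*\mu,\qquad \Theta=\int\Xi\mu.
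\]
Then $0\le\Xi\le\oS$, $|\pa_x\Xi|\le\Xi/\rho$ and $\pa_{xx}\Xi\le\Xi/\rho^2$. The functional $\Theta$ is a symmetric quadratic form in $u_2$ with a Lipschitz kernel. So $\Theta'/2$ is given by~\eqref{mass} with the weight $\phi\Xi$, where $\Xi$ is not differentiated in time:
\[
\tfrac12\Theta'\le-d_2\int E\,\pa_x\Xi\,\mu+d_2\int u_2\,\pa_{xx}(\phi\Xi)-\big[\phi\Xi r_2^1+d_2u_2\,\pa_x(\phi\Xi)\big](X_1).
\]
The second term is at most $C\oS^2$. So is the third, because $\pa_x\phi\ge0$, $d_2/\rho\le k_2^1$ and $\gamma_2^1\le C\oS$.

For the first term, let $Z(x,x')$ be the mass of $\mu$ between $x$ and $x'$. The Poisson equation and~\eqref{sofar} give $\lambda^2(E(x)-E(x'))\le CA-Z(x,x')$ for $x>x'$. After symmetrization,
\[
-\int E\,\pa_x\Xi\,\mu\le\frac1{2\lambda^2\rho}\Big(CA\,\Theta-\iint e^{-|x-x'|/\rho}Z\,\mu(x)\mu(x')\,dx\,dx'\Big).
\]
For any $b\ge0$, the set $\{Z\le b\}$ has $\mu\otimes\mu$-measure at most $2b\oS$. The double integral is therefore at least $b(\Theta-2b\oS)$, which equals $\Theta^2/(8\oS)$ for $b=\Theta/(4\oS)$. Since $\rho\le L_2\le CA$, the function $\theta=\Theta/\oS^2\in[0,1]$ satisfies
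\[
\theta'\le\frac{\oS}\rho\Big(C\frac A{\oS}-c\,\theta^2\Big).
\]
If $t_3=t_0$, then $\theta(t_0)\le(S(t_0)/\oS)^2\le(A/\oS)^{1/2}$, and we compare with the supersolution $C(A/\oS)^{1/2}$. If $t_3>t_0$, we compare with $C(A/\oS)^{1/2}+\rho/(c\oS(t-t_3))$. In both cases,
\[
\theta(t_2)\le C(A/\oS)^{1/2}+C\eta.
\]
At time $t_2$ we have $\phi=1$ on $(X_1-\rho,X_1)$, so the mass of $u_2$ there is at most $(e\Theta)^{1/2}$. By~\eqref{moment}, the remaining mass is at most $CA/\eta$. Hence
\[
\int u_2(t_2)\le C\eta^{1/2}\,\oS+CA^{1/4}\oS^{3/4}+CA/\eta.
\]
We fix $\eta$ small and then $L_+$ large. Young's inequality gives~\eqref{electrons}.
\end{proof}

\section{Local existence, continuation and blow-up}\label{sec.local}

\begin{prop}\label{prop.local}
Solutions are unique. A solution exists on an interval $[0,T]$, where $T>0$ depends only on the parameters and on upper bounds for $\|u^{\rm in}\|$, $L^{\rm in}$ and $1/L^{\rm in}$.
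\end{prop}

\begin{proof}
For $T\le1$, let $\mathcal X=[C([0,T];L^2(0,1))\cap L^2(0,T;H^1(0,1))]^3$. The inequality $\|u\|_\infty^2\le C\|u\|\,\|u\|_{H^1}$ gives
\be\label{Agmon}
\|u\|_{L^2(0,T;C[0,1])}\le CT^{1/4}\|u\|_{\mathcal X}.
\ee
By~\eqref{Green}, $\psi^\G\in\R$ and $E\in C[0,1]$ are Lipschitz functions of $(L,u)$ on bounded subsets of $[0,\infty)\times L^2(0,1)^3$. Let $\hat u$ belong to the ball of radius $R$ of $\mathcal X$. The equation
\[
L'=-K\Pi\, r_3^1(\hat u_3(t,1),\psi^1)-v_d(\psi^0),\qquad L(0)=L^{\rm in},
\]
with $\psi^\G$ computed from $(L,\hat u)$, has a right-hand side whose size and Lipschitz constant in $L$ are at most $C_R(1+|\hat u_3(t,1)|)$. For $T$ small, it has a unique solution with values in $[L^{\rm in}/2,2L^{\rm in}]$. We compute $X_\G'$, $q_i$ and $r_i^\G$ from $(L,\hat u)$, and we solve the linear Neumann problems
\[
L\langle\pa_tu_i,\varphi\rangle+\frac{d_i}L\int_0^1\pa_yu_i\,\varphi'=\langle F_i,\varphi\rangle:=\int_0^1\hat u_i(q_i\varphi'-L'\varphi)-\sum_\G r_i^\G\varphi(\G),\qquad u_i(0)=u_i^{\rm in}.
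\]
By~\eqref{Agmon} and Gronwall's lemma, the maps which send $\hat u$ to $L',r_i^\G\in L^2(0,T)$ and to $q_i\in L^2(0,T;C[0,1])$ have size and Lipschitz constant at most $C_RT^{1/4}$. The same is then true of $F_i\in L^2(0,T;H^1(0,1)^*)$ and of $L-L^{\rm in}\in C[0,T]$. By the linear energy estimate, $\hat u\mapsto u$ is a contraction of the ball, for any large $R$ and for $T$ small depending on $R$. Every solution lies in such a ball, so it coincides with the fixed point.

Finally, $-r_i^\G u_i^-\ge0$ at $y=\G$. Testing~\eqref{P} with $-u_i^-$ gives
\[
\frac d{dt}\big(L\|u_i^-\|^2\big)\le C\big(|L'|+\|q_i\|_\infty^2\big)\|u_i^-\|^2,
\]
whence $u_i\ge0$.
\end{proof}

\begin{prop}\label{prop.cont}
If $T_*<\infty$ and $\inf L>0$, then $u_3(X_1)\notin L^2(0,T_*)$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop.apriori} and~\eqref{field}, the quantities $L$, $E$ and $\psi^\G$ are bounded. Hence $|L'|+\|q_i\|_\infty\le C(1+u_3(X_1))$ and $r_i^\G\ge-C$. Testing~\eqref{P} with $u_i$ gives
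\[
\frac d{dt}\big(L\|u_i\|^2\big)\le C\big(1+u_3(X_1)^2\big)\big(1+L\|u_i\|^2\big).
\]
If $u_3(X_1)\in L^2(0,T_*)$, then $\|u\|$ is bounded, and Proposition~\ref{prop.local} extends the solution beyond $T_*$.
\end{proof}

\begin{prop}\label{prop.blow}
There are smooth initial data for which $T_*<\infty$ and $L\ge1/2$.
\end{prop}

\begin{proof}
By (H$_2$), $\beta_-=\inf_\R\beta_3^1$ is positive. For $\ell\le1$, set
\[
m_*=\frac1K\Big(1+\frac{d_3+1}{\beta_-}\Big),\qquad\phi=e^{(x-X_1)/\ell},\qquad \mathcal M=\int_{X_0}^{X_1}\phi u_3\,dx.
\]
Take $L^{\rm in}=1$, $u_1^{\rm in}=u_2^{\rm in}=0$ and $u_3^{\rm in}=3m_*\phi/\ell$. Then $\mathcal M(0)>m_*$ and $S(0)\le2+3m_*$.

Let $T\le\min(1,T_*)$ be maximal such that $L>1/2$ on $[0,T)$. By Proposition~\ref{prop.apriori}, the quantities $S$, $E$ and $\psi^\G$ are bounded on $[0,T)$ independently of $\ell$. We apply~\eqref{mass}, noting that $\pa_t\phi=Kr_3^1\phi/\ell$. The term at $X_0$ equals $\phi\,(d_3u_3/\ell-r_3^0)$, which is nonnegative for small $\ell$. Therefore
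\[
\mathcal M'\ge\frac{u_3(X_1)}\ell\big(\beta_3^1(K\mathcal M-\ell)-d_3\big)+\Big(\frac{d_3}{\ell^2}-\frac C\ell\Big)\mathcal M.
\]
For small $\ell$, it follows that $\mathcal M$ stays above $m_*$ and that
\[
\mathcal M'\ge\frac{u_3(X_1)}\ell+\frac{d_3m_*}{2\ell^2}.
\]
Since $\mathcal M\le S\le C$, we get $T\le C\ell^2$ and $\int_0^Tu_3(X_1)\,dt\le C\ell$. Hence $|L-1|\le C\ell$ on $[0,T)$. For small $\ell$, this forces $T=T_*$.
\end{proof}

\section{Stationary profiles of prescribed thickness}\label{sec.frozen}

\subsection{A fixed point formulation}

We prescribe $L$ and leave aside the equation for $X_1'$. In the frame moving at speed $\sigma=v_d(\psi^0)/\Pi$, stationary profiles on $[0,L]$ solve
\be\label{PL}\tag{$P_L$}
\begin{gathered}
d_i(u_i'-z_iEu_i)=f_i-\sigma u_i,\qquad \lambda^2E'=u_0,\\
f_i=r_i^0(u_i(0),\psi^0)=-r_i^1(u_i(L),\psi^1),
\end{gathered}
\ee
together with~\eqref{Robin}. The constant $f_i$ is the flux towards the solution. Such profiles are smooth. They form a traveling wave exactly when $L>0$ and
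\[
g:=K\Pi f_3-v_d(\psi^0)=\Pi(Kf_3-\sigma)=0.
\]

In the variable $y=x/L$, let $v\in C[0,1]$ be given and let $\Lambda_i(y)=\exp(z_iv(y)+\sigma Ly/d_i)$. The equation for $u_i$ reads $\pa_y(\Lambda_iu_i)=Lf_i\Lambda_i/d_i$. With its boundary conditions it has a unique solution, determined by
\[
f_i=\frac{\Lambda_i(1)\gamma_i^1/\beta_i^1-\Lambda_i(0)\gamma_i^0/\beta_i^0}{\Lambda_i(0)/\beta_i^0+\Lambda_i(1)/\beta_i^1+(L/d_i)\int_0^1\Lambda_i},\qquad u_i(0)=\frac{\gamma_i^0+f_i}{\beta_i^0}.
\]
This solution is positive. Indeed, if $f_i>0$, then $\Lambda_iu_i$ is nondecreasing and positive at $y=0$. If $f_i\le0$, it is nonincreasing and positive at $y=1$.

Inserting these densities in~\eqref{Green} defines a new potential $\mathcal T(L,v)\in C[0,1]$. The map $\mathcal T$ is smooth in $(L,V,v)$, up to and across $L=0$. It is completely continuous on $[0,\infty)\times C[0,1]$, and $\mathcal T(0,\cdot)$ is the constant $\psi_*^0$. Its fixed points are the solutions of~\eqref{PL}.

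By the implicit function theorem, for $(L,V)$ near $(0,V_c)$ there is a locally unique fixed point. We denote by $U(L,V)$ its densities and by $g(L,V)$ its value of $g$. Both depend smoothly on $(L,V)$, and $g(0,V)=g_0(V)$.

\begin{lemma}\label{lem.g}
The function $g_0$ has a positive derivative and a unique zero $V_c$. Moreover $\pa_Lg(0,V_c)=g_1$.
\end{lemma}

\begin{proof}
Let a dot denote $\pa_V$ or $\pa_L$ at $L=0$. Differentiating the boundary conditions gives
\be\label{dotf}
\Big(\frac1{\beta_3^0}+\frac1{\beta_3^1}\Big)\dot f_3=s^0\dot\psi^0-s^1\dot\psi^1-\big[\dot u_3\big]_{y=0}^{y=1}.
\ee
Here $s^\G=\pa_\psi r_3^\G/\beta_3^\G$ is positive, because $0<u_3^*<4$.

For $\pa_V$, the bracket vanishes and $\dot\psi^0>0>\dot\psi^1$. Hence $g_0'>0$. As $V\to\pm\infty$, we have $\gamma_3^1/\beta_3^1-\gamma_3^0/\beta_3^0\to\pm4$ and $\beta_3^\G\to\infty$. So $f_*$ and $g_0$ tend to $\pm\infty$.

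For $\pa_L$ at $V=V_c$, formula~\eqref{Green} gives $\dot\psi^\G=\delta^\G$. By~\eqref{PL}, the bracket equals $2E_*u_3^*+(f_*-\sigma u_3^*)/d_3$, where $\sigma=Kf_*$. Then~\eqref{dotf} gives~\eqref{g1}.
\end{proof}

\subsection{Bounds independent of the thickness}

From now on in this section $V$ is fixed, and constants do not depend on $L$.

\begin{lemma}\label{lem.bdry}
Every solution of~\eqref{PL} with $L>0$ and $g\ge0$ satisfies
\[
|\psi^\G|+|f_i|+u_i(0)+u_i(L)+|E(0)|+|E(L)|+\sigma+\sigma^{-1}\le C.
\]
\end{lemma}

\begin{proof}
We have $f_3\ge\sigma/K>4\sigma$ and $-\gamma_i^0(\psi^0)\le f_i\le\gamma_i^1(\psi^1)$. We shall use the formula
\be\label{Duh}
u_i(x)=u_i(0)e^{z_i(\psi^0-v(x))}e^{-\sigma x/d_i}+\frac{f_i}{d_i}\int_0^xe^{z_i(v(x')-v(x))}e^{-\sigma(x-x')/d_i}\,dx'.
\ee
Set $\omega_i(x)=(1-e^{-\sigma x/d_i})/\sigma$. By concavity, $\omega_i\le\max(1,d_j/d_i)\,\omega_j$.

\step{Step 1: upper bounds for $f_1$ and $f_3$.}
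Suppose that $-\psi^1$ is large, and let $x$ be a minimum point of $v$. Then $-v(x)$ is large. By~\eqref{Robin}, $x$ is an interior point, so $u_0(x)\le0$. The boundary conditions at $0$ and (H$_2$) give, with $a=a_{2,1}\in(0,1)$,
\[
u_2(0)\le C\big(e^{\psi^0}+e^{a\psi^0}\big),\qquad u_3(0)\ge\frac4{1+Ce^{2\psi^0}}.
\]
Since $v(x)\le\psi^0$, it follows that
\[
u_2(0)e^{v(x)-\psi^0}\le C\big(e^{v(x)}+e^{av(x)}\big)\le1,\qquad u_3(0)e^{2(\psi^0-v(x))}\ge\frac4{1+Ce^{2v(x)}}\ge\frac72.
\]
Then~\eqref{Duh} yields, at the point $x$,
\[
u_1\ge f_1^+\omega_1,\qquad u_2\le1+f_2^+\omega_2,\qquad u_3\ge\tfrac72+\big(f_3-\tfrac72\sigma\big)\omega_3\ge\tfrac72+\tfrac18f_3\omega_3.
\]
From $u_0(x)\le0$ we deduce $3f_1^+\omega_1+\frac14f_3\omega_3\le f_2^+\omega_2$. Hence $f_1^++f_3\le C\gamma_2^1(\psi^1)$ when $-\psi^1$ is large. For the other values of $\psi^1$ we use $f_i\le\gamma_i^1(\psi^1)$. Altogether,
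\be\label{f13}
f_1,f_3\le C,\qquad\text{and}\qquad f_3\to0\ \text{ uniformly as }|\psi^1|\to\infty.
\ee

\step{Step 2: upper bound for $\psi^0$.}
Suppose that $\psi^0$ is large. Then $-E(0)$ is large, and $u_i(0)=(\gamma_i^0+f_i)/\beta_i^0<1$ for $i=1,3$. As long as $u_1,u_3<1$, we have $u_0<0$ and so $E\le E(0)$. At a first point where one of them equals $1$, we would have $d_iu_i'\le d_iz_iE(0)+f_i<0$, which is impossible. Thus $E\le E(0)$ on $[0,L]$. This contradicts the last identity in~\eqref{volt}.

\step{Step 3: upper bound for $f_2$.}
We may suppose that $f_2>0$ and that $\psi^1$ is large. A maximum point $x$ of $v$ is then interior, $v(x)$ is large, and $u_0(x)\ge0$. For $i=1,3$, we have $u_i(0)\le\overline u_i+Ce^{-a_i^0\psi^0}$ with $a_i^0<z_i$. By Step~2, $u_i(0)e^{z_i\psi^0}\le C$. Hence~\eqref{Duh} gives $u_i(x)\le1+C\omega_i$ for $i=1,3$, and $u_2(x)\ge f_2\omega_2$. From $u_0(x)\ge0$ we obtain $f_2\le C$.

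\step{Step 4: lower bound for $\psi^0$.}
Suppose that $-\psi^0$ is large. Then $E(0)$ is large, $u_3(0)>3$ and, by Step~3, $u_2(0)<1$. As long as $u_3>3$ and $u_2<1$, we have $u_0>0$ and so $E\ge E(0)$. At a first point where $u_3=3$ we would have $u_3'>0$, and at a first point where $u_2=1$ we would have $u_2'<0$. Both are impossible. So $E\ge E(0)$ on $[0,L]$, which again contradicts~\eqref{volt}.

\medskip
Thus $\psi^0$, $\sigma$ and $\sigma^{-1}$ are bounded. Since $f_3>4\sigma$, \eqref{f13} bounds $\psi^1$. The other bounds follow from the boundary conditions.
\end{proof}

\subsection{Thick layers cannot grow}

\begin{prop}\label{prop.thick}
Assume~\eqref{N}. The set of fixed points $(L,v)$ of $\mathcal T$ with $g\ge0$ is bounded in $[0,\infty)\times C[0,1]$.
\end{prop}

\begin{proof}
Let $\hat u_i=f_i/\sigma$ and $\hat u_0=3\hat u_1-\hat u_2+2\hat u_3-5$. Then $\hat u_3\ge1/K$ and
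\be\label{ODE}
u_i'=z_iEu_i+\frac\sigma{d_i}(\hat u_i-u_i),\qquad\lambda^2E'=u_0.
\ee
A direct computation gives the stationary counterpart of the usual bulk free energy balance:
\be\label{H}
\Big(\sum_{i=1}^3(u_i-\hat u_i\log u_i)-\frac{\lambda^2}2E^2-\hat u_0v\Big)'=-\sum_{i=1}^3\frac\sigma{d_i}\frac{(u_i-\hat u_i)^2}{u_i}.
\ee
By Lemma~\ref{lem.bdry} and the boundary conditions, $u_i(0)\ge c\hat u_i$ if $\hat u_i>0$, and $u_i(L)\ge c|\hat u_i|$ if $\hat u_i<0$. In all cases $\hat u_i\log(u_i(L)/u_i(0))\le C$. Integrating~\eqref{H} therefore gives
\be\label{diss}
\sum_{i=1}^3\int_0^L\frac{(u_i-\hat u_i)^2}{u_i}\,dx\le C.
\ee
Since $u\le(u-\hat u)^2/u+2|\hat u|$, we deduce $|E(x)|\le C(1+L-x)$. So it suffices to bound $L$.

Suppose that $L\to\infty$ along a sequence of solutions, and translate the metal interface to $x=0$. The fields are locally bounded, hence so are the densities by~\eqref{ODE}. Along a subsequence, $\sigma$, $\hat u_i$ and $\psi^1$ converge, and $(u,E)$ converges locally uniformly to a solution of~\eqref{ODE} on $(-\infty,0]$. This limit satisfies $u_i\ge0$, $\sigma>0$, $\hat u_3\ge1/K$ and
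\be\label{limBC}
r_i^1(u_i(0),\psi^1)=-\sigma\hat u_i,\qquad\psi^1=-\Delta\Psi_1+\alpha_1E(0),\qquad\int_{-\infty}^0\frac{(u_i-\hat u_i)^2}{1+u_i}\,dx<\infty.
\ee

We first identify its behavior as $x\to-\infty$. By~\eqref{limBC} and the Cauchy--Schwarz inequality, $u_i(x+\cdot)\to\hat u_i$ in $L^1(-1,0)$. Hence $\hat u_i\ge0$ for $i=1,2,3$, and $E(x+y)-E(x)\to\hat u_0y/\lambda^2$ uniformly in $y\in[-1,0]$. Let $\zeta\in C_c^1(-1,0)$ be nonnegative with integral $1$. Testing the equation for $u_3$ gives $\int\zeta(y)(Eu_3)(x+y)\,dy\to0$. As $\hat u_3>0$, this means that
\[
E(x)\to-\lambda^{-2}\hat u_0\int y\,\zeta(y)\,dy.
\]
Since $\zeta$ is arbitrary, $\hat u_0=0$ and $E\to0$. Then~\eqref{ODE} shows that $u_i'(x+\cdot)\to0$ in $L^1(-1,0)$, so $u_i(x)\to\hat u_i$.

Let $h_i(u)=u-\hat u_i-\hat u_i\log(u/\hat u_i)$, with $h_i(u)=u$ if $\hat u_i=0$. If $\hat u_i>0$, then $u_i>0$ everywhere, since $u_i'>0$ at any zero. The computation~\eqref{H} shows that $\sum_ih_i(u_i)-\lambda^2E^2/2$ is nonincreasing. It tends to $0$ at $-\infty$, so
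\[
0\le\sum_ih_i(u_i)\le\frac{\lambda^2}2E^2.
\]
If $E$ vanishes at some point, then $u=\hat u$ there, and the solution of~\eqref{ODE} is constant. Thus either $E\ge0$ everywhere or $E<0$ everywhere. Moreover, by~\eqref{ODE},
\[
u_i(0)-\hat u_i=z_i\int_{-\infty}^0e^{\sigma x/d_i}Eu_i\,dx.
\]

If $E\ge0$, then $u_3(0)\ge\hat u_3>4$. So $r_3^1>0$, which contradicts~\eqref{limBC}.

If $E<0$, then $u_2(0)>\hat u_2=3\hat u_1+2\hat u_3-5\ge2/K-5>0$. But~\eqref{limBC} gives $r_2^1<0$ and $\psi^1<-\Delta\Psi_1$, so that
\[
u_2(0)<\frac{m_2^1}{k_2^1}\log\big(1+e^{-\Delta\Psi_1}\big).
\]
This contradicts~\eqref{N}.
\end{proof}

\section{A Lyapunov functional for thin layers}\label{sec.thin}

Here we assume $4K\Pi\le1$. The quantities $u_i^*$ and $\beta_i^\G$ are those of~\eqref{star} at $V=V_c$. We set
\[
\beta_i=\beta_i^0+\beta_i^1,\qquad\kappa=K\Pi\beta_3^1,\qquad\theta=\frac{\beta_3}{\beta_3-\kappa u_3^*}.
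\]
Note that $\beta_3-4\kappa\ge\beta_3^0>0$ and $u_3^*<4$, so $\theta>0$. We compare a solution with the profile of the same thickness, by means of
\[
h=u-U(L(t),V),\quad H=\int_0^1h\,dy,\quad\tilde h=h-H,\quad D=\|\pa_yh\|,\quad g=g(L(t),V).
\]
Thus $\|\tilde h\|_\infty\le D$. We use the fast time $s=\int_0^tdt'/L(t')$. A prime still denotes $d/dt$, so that $L'=\pa_s\log L$.

\begin{lemma}\label{lem.fast}
Let $M'>0$ and let $\ell$ be small. As long as $L\le\ell$, $|V-V_c|\le\ell$ and $\|u\|\le M'$, we have $g=O(\ell)$ and
\begin{gather}
L'=g-\kappa H_3+O(D+\ell|H|),\label{f1}\\
\pa_s\|\tilde h\|^2+\frac cLD^2\le CL\,(g^2+|H|^2),\label{f2}\\
\pa_sH_i=-\beta_iH_i-(g-\kappa H_3)(u_i^*+H_i)+O\big(D+\ell(|g|+|H|)\big).\label{f3}
\end{gather}
The constants depend only on $M'$ and on the parameters.
\end{lemma}

\begin{proof}
We have $q_i=d_iz_iE-v_d/\Pi-(y-1+1/\Pi)L'$. Let $Q_i$ and $R_i^\G$ be the values of $d_iz_iE-v_d/\Pi$ and $r_i^\G$ for the profile $U$. Subtracting the weak form of~\eqref{PL} from~\eqref{P} gives
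\[
\langle\pa_sh_i,\varphi\rangle+\frac{d_i}L\int_0^1\pa_yh_i\,\varphi'=\int_0^1(q_iu_i-Q_iU_i)\varphi'-\sum_\G(r_i^\G-R_i^\G)\varphi(\G)-L'\int_0^1(u_i+L\pa_LU_i)\varphi.
\]
By~\eqref{Green}, the fields and potential drops of $u$ and $U$ differ by $O(L\|h\|)$. Hence
\[
r_i^\G-R_i^\G=\beta_i^\G H_i+O(D+\ell|H|),
\]
which gives~\eqref{f1}. The choice $\varphi=1$ gives~\eqref{f3}, because $U=u^*+O(\ell)$. For $\varphi=\tilde h_i$, the right-hand side is at most $CD(|g|+|H|+D)$, and Young's inequality gives~\eqref{f2}.
\end{proof}

The linear system $\pa_sp_i=-\beta_ip_i+\kappa u_i^*p_3$ is triangular with negative eigenvalues. Let $\mathcal Q$ be a positive definite quadratic form whose derivative along this system is $-|p|^2$. For our solution, define
\[
p_i=H_i+\frac{\theta u_i^*}{\beta_i}\,g,\qquad\mathcal Y=\mathcal Q(p)+\|\tilde h\|^2,\qquad\xi=L'-\theta g,\qquad F(L)=-\int_0^Lg(l,V)\,dl.
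\]

\begin{prop}\label{prop.Lyap}
There are constants $A,c,C$, depending only on the parameters, such that the following holds for all small $\eta$ and all $\ell\le\eta$. Suppose that $|V-V_c|\le\ell$ and that $\mathcal Y<\eta^2$ at some time. Then from this time on, as long as $L\le\ell$, we have $\mathcal Y<\eta^2$ and
\begin{gather}
\pa_s\mathcal Y+c\,(\mathcal Y+\xi^2)\le C\eta\,g^2,\label{Y}\\
\mathcal L'\le-c\,(g^2+\mathcal Y+\xi^2),\qquad\text{where }\ \mathcal L=F(L)+AL\mathcal Y.\label{Lyap}
\end{gather}
\end{prop}

\begin{proof}
While $\mathcal Y\le\eta^2$, we have $|H|\le C\eta$, and Lemma~\ref{lem.fast} applies with $M'=|u^*|+1$. The definition of $\theta$ gives $g-\kappa H_3=\theta g-\kappa p_3$. Also $\pa_sg=LL'\pa_Lg$. Hence~\eqref{f1} and~\eqref{f3} become
\begin{align*}
\xi&=-\kappa p_3+O\big(D+\eta(|g|+|p|)\big),\\
\pa_sp_i&=-\beta_ip_i+\kappa u_i^*p_3+O\big(D+\eta(|g|+|p|)\big).
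\end{align*}
For small $\eta$, it follows that $\pa_s\mathcal Q(p)\le-\frac12|p|^2+CD^2+C\eta^2g^2$. Adding~\eqref{f2}, we get
\[
\pa_s\mathcal Y+c\,(|p|^2+D^2)\le C\eta g^2,
\]
which implies~\eqref{Y}. The right-hand side is $O(\eta^3)$, so $\mathcal Y$ cannot reach $\eta^2$.

Next, $(L\mathcal Y)'=\pa_s\mathcal Y+(\theta g+\xi)\mathcal Y$, and the last term is $O(\eta(\mathcal Y+\xi^2))$. Moreover
\[
F(L)'=-\theta g^2-g\xi\le-\frac\theta2g^2+\frac{\xi^2}{2\theta}.
\]
We obtain~\eqref{Lyap} from~\eqref{Y} by taking $A$ large and then $\eta$ small.
\end{proof}

The next lemma shows that thin layers enter this regime after a short transient.

\begin{lemma}\label{lem.entry}
Let $M,\eta>0$. There are $s_0$ and $C_0$ such that the following holds for all small $\ell$. If $|V-V_c|\le\ell$, $L^{\rm in}<\ell/C_0$, $\|u^{\rm in}\|\le M$ and $\int_0^1u_3^{\rm in}dy\le4$, then the solution exists up to $s=s_0$, with $L\le C_0L^{\rm in}$, and $\mathcal Y<\eta^2$ at $s=s_0$.
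\end{lemma}

\begin{proof}
Let $\hat H$ solve
\[
\pa_s\hat H_i=-\beta_i\hat H_i+\kappa\hat H_3(u_i^*+\hat H_i),\qquad\hat H(0)=\int_0^1u^{\rm in}dy-u^*.
\]
The third equation reads $\pa_s\hat H_3=-(\beta_3-\kappa(u_3^*+\hat H_3))\hat H_3$. It preserves the inequality $u_3^*+\hat H_3\le4$, so $|\hat H_3|$ decays at least at the rate $\beta_3^0$. The other two equations are linear once $\hat H_3$ is known. Therefore $|\hat H|\le M_1$ and $\hat H\to0$, uniformly over the data considered. Fix $s_0\ge1$ with $\mathcal Q(\hat H(s_0))\le\eta^2/2$, and let $M'=M+M_1+|u^*|+1$.

As long as $s\le s_0$, $L\le\ell$ and $\|u\|\le M'$, inequality~\eqref{f2} gives
\[
\|\tilde h(s)\|^2\le\|\tilde h(0)\|^2e^{-cs/\ell}+C\ell^2,\qquad\int_0^sD^2\le C\ell.
\]
Here and below, the constants may depend on $s_0$ and $M'$. By~\eqref{f3} and Gronwall's lemma, $|H-\hat H|\le C\ell^{1/2}$. By~\eqref{f1}, $|\log(L/L^{\rm in})|\le\log C_0$ for some $C_0$ independent of $\ell$. For small $\ell$, these bounds give $\|u\|<M'$ and $L^{\rm in}/C_0\le L<\ell$. By continuity and Proposition~\ref{prop.local}, they hold up to $s_0$. At that time $\mathcal Y\le\eta^2/2+C\ell^{1/2}<\eta^2$.
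\end{proof}

\section{Conclusion}\label{sec.conclu}

\subsection{Proof of Theorem~\ref{th.wp}}

Proposition~\ref{prop.local} gives the unique maximal solution. Items (i), (ii) and (iii) are Propositions~\ref{prop.apriori}, \ref{prop.cont} and~\ref{prop.blow}.

For~(iv), the modified law is still Lipschitz in $u$ and is unchanged for $u\le4$, so Proposition~\ref{prop.local} holds. In the range $u>4$, Section~\ref{sec.apriori} uses only the positivity of $r_3^1$, so Proposition~\ref{prop.apriori} holds as well. In the proof of Proposition~\ref{prop.cont}, $L'$ and $q_i$ are now bounded. Hence $T_*<\infty$ and $\inf L>0$ are incompatible.\qed

\begin{oss}
With fixed interfaces we have $\mathcal V=0$, and Step~1 together with~\eqref{moment} and the lines preceding it already gives~\eqref{goal}. The original two-species DPCM recalled in~\cite[Section~1.2]{CCMRV} is therefore globally well posed for all parameters, without the modifications made there.
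\end{oss}

\subsection{Proof of Theorem~\ref{th.tw}}

We use the following form of the Leray--Schauder continuation theorem (see~\cite[Section~3]{Rab}). Let $X$ be a Banach space and let $\mathcal T:[0,\infty)\times X\to X$ be completely continuous, with $\mathcal T(0,\cdot)$ equal to a constant $x_0$. Then the connected component $\mathcal C$ of $(0,x_0)$ in $\{(L,x):x=\mathcal T(L,x)\}$ is unbounded.

We apply this to the map of Section~\ref{sec.frozen}. The function $g$ is continuous on $\mathcal C$ and equals $g_0(V)>0$ at the only point with $L=0$. By Proposition~\ref{prop.thick}, it is negative somewhere on $\mathcal C$. So it vanishes at a point with $L>0$, which is a traveling wave.\qed

\subsection{Proof of Theorem~\ref{th.stab}}

We fix $\eta$ small, then $\ell\le\eta$ small, and finally $\e\ll\ell$. We may assume that $|\pa_Lg-g_1|\le|g_1|/2$ for $L\le\ell$ and $|V-V_c|\le\ell$. If $|V-V_c|\le\e$ and $g_1g_0(V)<0$, then $g(\cdot,V)$ has a unique zero $L_V$ in $(0,\ell)$, and $L_V\sim-g_0(V)/g_1$ as $V\to V_c$. The profile $U_V=U(L_V,V)$ is a traveling wave. On $[0,\ell]$, the three quantities $|F(L)-F(L_V)|$, $(L-L_V)^2$ and $g^2$ are comparable.

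\step{Proof of (i).}
By Lemma~\ref{lem.entry}, at $s=s_0$ we have $\mathcal Y<\eta^2$ and $\mathcal L\le C\e$. On the other hand, $F(\ell)\ge|g_1|\ell^2/4-C\e$. Since $F(L)\le\mathcal L$, \eqref{Lyap} prevents $L$ from reaching $\ell$ when $\e$ is small. So Proposition~\ref{prop.Lyap} applies up to $T_*$. In particular $\|u\|$ is bounded and $L'=\theta g+\xi$ is square integrable. By Proposition~\ref{prop.local}, $T_*<\infty$ then implies $L(t)\to0$.

If $V<V_c$, then $g\le g_0(V)<0$ and $\mathcal L\ge0$. So~\eqref{Lyap} forces $T_*<\infty$.

Let $V>V_c$ and write $g_0=g_0(V)$. When $L\le L_V/2$, we have $g_0/6\le g\le g_0$, and so
\[
\pa_s\log L=\theta g+\xi\ge\frac\theta2g-\frac{3\xi^2}{\theta g_0}.
\]
With $c,C$ as in~\eqref{Y}, we deduce that at such times
\[
\pa_s\Big(\log L-\frac{3\mathcal Y}{c\theta g_0}\Big)\ge\Big(\frac\theta2-\frac{3C\eta}{c\theta}\Big)g\ge0.
\]
As $0\le\mathcal Y<\eta^2$, the thickness is bounded away from zero, and $T_*=\infty$.

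Now $0\le\mathcal L-F(L_V)\le C(g^2+\mathcal Y)$. By~\eqref{Lyap}, this quantity decays exponentially, at a rate independent of $V$ and of the data. The same is then true of $|L-L_V|$, $\mathcal Y$, $\|u-U_V\|$ and $|v_d(\psi^0)-\Pi\sigma_V|$. Integrating $\Pi X_1'=L'+v_d(\psi^0)$ gives the statement on $X_1$.

\step{Proof of (ii).}
Here $F$ is increasing on $[0,L_V]$. Take any $L^{\rm in}\in(0,L_V)$ and $u^{\rm in}=U(L^{\rm in},V)$. Initially $\mathcal Y\le Cg^2<\eta^2$ and
\[
\mathcal L\le F(L_V)-(c-CL_V)g^2<F(L_V),
\]
provided $V$ is close to $V_c$. By~\eqref{Lyap}, $L$ stays below a number smaller than $L_V$. So $|g|$ is bounded away from zero and $\mathcal L\ge0$. As before, $T_*<\infty$ and $L\to0$.

Finally, assume~\eqref{N}, and let $\mathcal C$ be the unbounded component used for Theorem~\ref{th.tw}. It contains the arc of profiles $U(L,V)$, $0\le L\le\ell$. By local uniqueness, the part $L<\ell$ of this arc is relatively open in $\mathcal C$, and its only boundary point is the endpoint $L=\ell$. Its complement in $\mathcal C$ is therefore connected and unbounded. On this complement, $g$ takes the value $g(\ell,V)>0$, and it takes negative values by Proposition~\ref{prop.thick}. So it vanishes there, which gives a second wave.\qed

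\subsection{Open questions}

The data of Proposition~\ref{prop.blow} violate the constraint $u_3\le4$. We do not know whether blow-up can occur from data which satisfy it. Convergence to a traveling wave is proved here only for thin layers and for $V$ near $V_c$. The stability of the thicker waves observed in simulations remains open, and Theorem~\ref{th.stab}(ii) shows that a general result must involve a condition on the parameters or on the wave. We have not considered the galvanostatic case, in which the current is prescribed instead of $V$.

\end{document}
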